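\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\eps}{{\boldsymbol{\varepsilon}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sk}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\obs}{\mathcal{O}}

\begin{document}

\begin{center}
{\LARGE A short proof of the comparison of pinnings\\[1mm]
for the nonlinear sigma model $H^{2|2}$}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Disertori, Merkl, and Rolles bounded the two-point function of the
supersymmetric hyperbolic sigma model with general pinning by expectations
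in the model pinned at one point, in the limit of vanishing pinning strength.
We give a short proof of their theorem. After a change of variables and a
one-dimensional integration, both sides become integrals of bounded functions
which are ordered pointwise, and the limit follows by monotone convergence.
One further lemma shows that the bound holds for every pinning strength.
On ladder graphs, this yields exponential decay at a rate which depends
neither on the pinning nor on the length of the ladder.
\end{abstract}

\section{Introduction}

\paragraph{History of the problem.}
The sigma model $H^{2|2}$ goes back to Zirnbauer \cite{Zir91}. Disertori,
Spencer, and Zirnbauer \cite{DSZ10,DS10} established a phase transition in
dimensions $d\ge3$, and Sabot and Tarr\`es \cite{ST15} identified the model
with the mixing measure of the vertex-reinforced jump process. Its symmetry
group is not compact, so the field has to be pinned. For pinning at a single
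vertex, Disertori, Merkl, and Rolles \cite{DMR14} proved localization on
ladder graphs at all temperatures.

To carry this over to other pinnings, the same authors proved a comparison
theorem in \cite{DMR16}. Their argument expands the Green's function in rooted
spanning forests, using the all-minors matrix-tree theorem. Forests with one
root and forests with several roots are then analyzed separately, with two
different rescalings of the field, and finiteness of the limit is obtained
from a Ward identity. We are not aware of another proof.

Shortly after that paper was written, Sabot, Tarr\`es, and Zeng \cite{STZ17}
described the model in terms of a random Schr\"odinger operator. This
description was extended to general pinning by Letac and Weso{\l}owski
\cite{LW20} and by Sabot and Zeng \cite{SZ19}; see also \cite{DMR17}.

\paragraph{Aim of this note.}
We show that the comparison theorem becomes a pointwise inequality in the
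Schr\"odinger variables. Each of the two random variables to be compared is
the product of $e^{t_x}$ and a bounded function of the potential away from
the vertex $x$. Given the potential away from $x$, the factor $e^{t_x}$ has
mean one, so it can be deleted. The pinning strength then enters only through
an explicit density which tends to one.

No forest expansion, rescaling, or error estimate is needed. The only facts
we quote for the comparison theorem are those which set up the model: its
total mass is one, and the sum over spanning trees in its definition is a
determinant. Our tools, Lemmas \ref{le:change}, \ref{le:mean-one}, and
\ref{le:sum}, are not new. We indicate their origin and prove them in full.
The contribution of this note is to apply them to the comparison problem, and
to remove the limit from the result (Theorem \ref{thm:fixed}).

\paragraph{How this note is organized.}
Section \ref{sec:results} contains the definitions and statements.
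In Subsection \ref{sec:representation}, the two expectations are rewritten in
the Schr\"odinger variables, and in Subsection \ref{sec:comparing} they are
compared. The appendix is used only for the extension to fixed pinning
strength.

\section{Model and results}
\label{sec:results}

\subsection{Formal definition}

Consider a finite connected graph $\G=(V,E)$ with weights
$\beta_{ij}=\beta_{ji}>0$ on its edges. For all other pairs $i,j\in V$,
including $i=j$, put $\beta_{ij}:=0$. A \emph{pinning} is a nonzero vector
$\eps\in[0,\infty)^V$. Let $\G_\rho$ be obtained by joining a new vertex
$\rho$ to each $i\in V$ by an edge of weight $\beta_{i\rho}:=\eps_i$, and let
$E_\rho$ be its edge set. We write $\sk{\cdot,\cdot}$ for the scalar product
of $\R^V$, $\one$ for the vector of ones, $\delta_x$ for the unit vector at
$x$, and $e^t:=(e^{t_i})_{i\in V}$.

For $t,s\in\R^V$, with the convention $t_\rho=s_\rho=0$, define a number
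$S(t)$ and a symmetric matrix $M(t)\in\R^{V\times V}$ by
\begin{align}
S(t)&:=\sum_{(i\sim j)\in E_\rho}\beta_{ij}\,(\cosh(t_i-t_j)-1),\\
\sk{s,M(t)s}&:=\sum_{(i\sim j)\in E_\rho}\beta_{ij}e^{t_i+t_j}(s_i-s_j)^2 .
\end{align}
The matrix $M(t)$, called $A(t)+\hat\eps(t)$ in \cite{DMR16}, is positive
definite because $\G$ is connected and $\eps\neq0$. With $dT$ denoting the
counting measure on the spanning trees of $\G_\rho$, the model is
\begin{align}
\mu^\eps(dt\,ds\,dT):=e^{-S(t)-\frac12\sk{s,M(t)s}}
\prod_{(i\sim j)\in T}\beta_{ij}e^{t_i+t_j}
\prod_{j\in V}\frac{e^{-t_j}dt_j\,ds_j}{2\pi}\;dT .
\end{align}
This is a probability measure \cite{DSZ10}. By Kirchhoff's matrix-tree
theorem, the sum over $T$ gives $\det M(t)$. After the Gaussian integration
over $s$, we find that $t$ has the density
\begin{align}
\label{eq:t-density}
(2\pi)^{-|V|/2}\,e^{-S(t)}\sqrt{\det M(t)}\,\prod_{j\in V}e^{-t_j}.
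\end{align}

\subsection{Results}

Fix two vertices $x\neq y$ and a vector $\pi\in[0,\infty)^V$ with
$\pi_x,\pi_y>0$. (The number $\pi$ occurs only in the combination $2\pi$.)
We consider the pinning $\eps=\epsilon\pi$ of strength $\epsilon>0$, and the
random variables
\begin{align}
G^\eps_{xy}:=e^{t_x+t_y}\,(M(t)^{-1})_{xy},\qquad
\obs^\pi_{xy}:=\frac{e^{t_x+t_y}}{\pi_xe^{t_x}+\pi_ye^{t_y}}\,1_{C_{xy}} .
\end{align}
Here $C_{xy}$ is the event that $T$ contains the edge $x\sim\rho$ and a path
from $x$ to $y$ avoiding $\rho$.

For $h\in\R^V$, let $H=H_h:=\diag(h)-(\beta_{ij})_{i,j\in V}$, and let
$\Omega$ be the set of those $h$ for which $H$ is positive definite.
On $\Omega$, we define the measures
\begin{align}
\label{eq:nu}
\nu^0(dh):=\frac{e^{-\frac12\sk{\one,H\one}}\,dh}{\sqrt{(2\pi)^{|V|}\det H}},
\qquad
\nu^\eps(dh):=e^{\sk{\one,\eps}-\frac12\sk{\eps,H^{-1}\eps}}\,\nu^0(dh)
\end{align}
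and the functions
\begin{align}
\label{eq:psi}
\psi_i:=\frac{(H^{-1})_{ix}}{(H^{-1})_{xx}},\qquad i\in V.
\end{align}
Clearly $\psi_x=1$, and \eqref{eq:neumann} below shows that all $\psi_i$ are
positive. Everything rests on the following two identities.

\begin{lemma}
\label{le:representation}
For every $\epsilon>0$,
\begin{align}
\label{eq:rep-G}
\epsilon E_{\mu^\eps}[G^\eps_{xy}]
&=\int\frac{\psi_y}{\sk{\pi,\psi}}\,d\nu^{\eps},\\
\label{eq:rep-O}
E_{\mu^{\eps_x\delta_x}}[\obs^\pi_{xy}]
&=\int\frac{\psi_y}{\pi_x+\pi_y\psi_y}\,d\nu^{\eps_x\delta_x}.
\end{align}
\end{lemma}

They lead directly to the main theorem of \cite{DMR16}.

\begin{theorem}[Disertori, Merkl, and Rolles]
\label{thm:main}
Both limits in the following formula exist, and
\begin{align}
\label{eq:main}
0<\lim_{\epsilon\downarrow0}\epsilon E_{\mu^\eps}[G^\eps_{xy}]
\le\lim_{\epsilon\downarrow0}\Big(E_{\mu^{\eps_x\delta_x}}[\obs^\pi_{xy}]
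+E_{\mu^{\eps_y\delta_y}}[\obs^\pi_{yx}]\Big)<\infty .
\end{align}
\end{theorem}

\paragraph{Remark.}
The proof identifies the limits as integrals with respect to $\nu^0$, and it
shows that one of the two summands on the right already suffices.
With the help of the appendix, the limits can be dropped as well:

\begin{theorem}
\label{thm:fixed}
For every $\epsilon>0$,
\begin{align}
\epsilon E_{\mu^\eps}[G^\eps_{xy}]\le E_{\mu^{\eps_x\delta_x}}[\obs^\pi_{xy}],
\end{align}
and the right-hand side does not depend on $\epsilon$.
\end{theorem}

\paragraph{Ladder graphs.}
Let $G_0=(V_0,E_0)$ be a finite connected graph. A ladder is the Cartesian
product of a finite interval of $\mathbb Z$ with $G_0$. Its weights are taken
from a fixed family $\beta$ on $\mathbb Z\times G_0$ which is invariant under
shifts in $\mathbb Z$. For $x=(n,v)$ and $y=(m,w)$, put $|x-y|:=|n-m|$.

\begin{corollary}
\label{cor:ladder}
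There are $c_1,c_2>0$, determined by $G_0$ and $\beta$, with the following
property. For every ladder, every pinning $\eps$, and all $x\ne y$ with
$\eps_x,\eps_y>0$,
\begin{align}
E_{\mu^\eps}[G^\eps_{xy}]\le\frac{c_1\,e^{-c_2|x-y|}}{\min\{\eps_x,\eps_y\}} .
\end{align}
\end{corollary}

In \cite{DMR16}, the corresponding bound is obtained in the limit
$\epsilon\downarrow0$ only. For small $\beta$, exponential decay at fixed
pinning is due to Disertori and Spencer \cite{DS10}.

\section{Proofs}

\subsection{Schr\"odinger representation of $G^\eps_{xy}$}
\label{sec:representation}

Let $h\in\Omega$, and let $c$ exceed all eigenvalues of $H$. The matrix $cI-H$
has its spectrum in $(0,c)$. Its entries are nonnegative, and they are
positive on the edges. Since $\G$ is connected, it follows that all entries of
\begin{align}
\label{eq:neumann}
H^{-1}=\sum_{k\ge0}c^{-k-1}(cI-H)^k
\end{align}
are positive.

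In the next two lemmas, $\eps$ is an arbitrary pinning. The first one is the
change of variables of Sabot, Tarr\`es, and Zeng \cite{STZ17}, in the version
with pinning \cite{SZ19,DMR17}. Our $h$ is their potential $2\beta$.

\begin{lemma}[Change of variables]
\label{le:change}
Under $\mu^\eps$, the random vector
\begin{align}
\label{eq:h}
h_i:=e^{-t_i}\Big(\eps_i+\sum_{j\in V}\beta_{ij}e^{t_j}\Big),\qquad i\in V,
\end{align}
has the law $\nu^\eps$. In particular, $\nu^\eps(\Omega)=1$. Moreover,
$e^t=H^{-1}\eps$ and $G^\eps_{xy}=(H^{-1})_{xy}$.
\end{lemma}

\begin{proof}
With $h$ as in \eqref{eq:h}, we have $H_{ij}=e^{-t_i}M(t)_{ij}e^{-t_j}$.
Hence $h\in\Omega$ and $G^\eps_{xy}=(H^{-1})_{xy}$, and the density
\eqref{eq:t-density} equals $(2\pi)^{-|V|/2}e^{-S(t)}\sqrt{\det H}$.

Formula \eqref{eq:h} is equivalent to $He^t=\eps$. For each $h\in\Omega$, this
equation has exactly one solution $t$, because $H^{-1}\eps$ has positive
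entries. Thus $t\mapsto h$ is a smooth bijection from $\R^V$ onto $\Omega$.
From $\partial h_i/\partial t_j=-e^{-t_i}H_{ij}e^{t_j}$, we get
$dh=\det H\,dt$. Finally,
\begin{align*}
\sk{\one,H\one}&=2\sum_{(i\sim j)\in E}\beta_{ij}(\cosh(t_i-t_j)-1)
+\sum_{i\in V}\eps_ie^{-t_i},\\
\sk{\eps,H^{-1}\eps}&=\sum_{i\in V}\eps_ie^{t_i},
\end{align*}
so that $S(t)=\frac12\sk{\one,H\one}+\frac12\sk{\eps,H^{-1}\eps}-\sk{\one,\eps}$.
This gives \eqref{eq:nu}.
\end{proof}

Put $U:=V\setminus\{x\}$ and $h_U:=(h_i)_{i\in U}$. The second lemma is a
one-vertex case of the martingale property found by Sabot and Zeng
\cite{SZ19}. The conditional law in its proof appears in \cite{SZ19,LW20},
and the final reflection is also used in the appendix of \cite{DMR16}.

\begin{lemma}[Integrating out one vertex]
\label{le:mean-one}
The vector $\psi$ is a function of $h_U$, and
$E_{\mu^\eps}[e^{t_x}\,|\,h_U]=1$.
\end{lemma}

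\begin{proof}
Let $K$ be the inverse of the block $H_{UU}$, extended by zeros to
$V\times V$. Put $b:=(\beta_{ix})_{i\in V}$, and let $\gamma:=h_x-\sk{b,Kb}$
be the Schur complement. Then $h\in\Omega$ if and only if $H_{UU}$ is positive
definite and $\gamma>0$. In this case, block inversion gives
\begin{align}
\label{eq:schur}
\det H=\gamma\det H_{UU},\qquad
H^{-1}=K+\gamma^{-1}\psi\psi^{\mathsf T},\qquad
\psi=\delta_x+Kb .
\end{align}
In particular, $\psi$ and $a:=\sk{\eps,\psi}>0$ depend only on $h_U$.
By \eqref{eq:nu} and \eqref{eq:schur}, the conditional density of $\gamma$
given $h_U$ is proportional to $\gamma^{-1/2}e^{-(\gamma+a^2/\gamma)/2}$ on
$(0,\infty)$. Since $e^{t_x}=(H^{-1}\eps)_x=a/\gamma$, the conditional density
of $t_x$ is proportional to $e^{-r/2-a\cosh r}$, $r\in\R$. Therefore
\[
E_{\mu^\eps}[e^{t_x}\,|\,h_U]
=\frac{\int_\R e^{r/2-a\cosh r}\,dr}{\int_\R e^{-r/2-a\cosh r}\,dr}=1,
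\]
by the reflection $r\mapsto-r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:representation}]
For the pinning $\eps=\epsilon\pi$, Lemma \ref{le:change} and \eqref{eq:psi}
give $G^\eps_{xy}=(H^{-1})_{xx}\psi_y$ and
$e^{t_x}=(H^{-1})_{xx}\sk{\eps,\psi}$. Hence
\[
\epsilon G^\eps_{xy}=e^{t_x}\,\frac{\psi_y}{\sk{\pi,\psi}} .
\]
For the pinning $\eps_x\delta_x$, the relation $e^t=\eps_xH^{-1}\delta_x$
gives $e^{t_y-t_x}=\psi_y$. Moreover, almost surely $x\sim\rho$ is the only
edge of $T$ at $\rho$, so that $C_{xy}$ occurs. Hence, almost surely,
\[
\obs^\pi_{xy}=e^{t_x}\,\frac{\psi_y}{\pi_x+\pi_y\psi_y}.
\]
In both formulas, $e^{t_x}$ multiplies a positive function of $h_U$.
By Lemma \ref{le:mean-one}, deleting it does not change the expectation.
\end{proof}

\subsection{Comparing the two pinnings}
\label{sec:comparing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every pinning $p$ and every measurable $f\ge0$ on $\Omega$, monotone
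convergence yields
\begin{align}
\label{eq:limit}
\int f\,d\nu^{\epsilon p}
=e^{\epsilon\sk{\one,p}}\int f\,e^{-\frac12\epsilon^2\sk{p,H^{-1}p}}\,d\nu^0
\;\xrightarrow{\;\epsilon\downarrow0\;}\;\int f\,d\nu^0 .
\end{align}
The case $f=1$ shows that $\nu^0$ is a probability measure. We apply
\eqref{eq:limit} to \eqref{eq:rep-G} with $p=\pi$, and to \eqref{eq:rep-O}
with $p=\pi_x\delta_x$. The two integrands satisfy
\begin{align}
\label{eq:pointwise}
0<\frac{\psi_y}{\sk{\pi,\psi}}\le\frac{\psi_y}{\pi_x+\pi_y\psi_y}
\le\frac1{\pi_y}.
\end{align}
Thus both limits exist, and
\[
0<\lim_{\epsilon\downarrow0}\epsilon E_{\mu^\eps}[G^\eps_{xy}]
\le\lim_{\epsilon\downarrow0}E_{\mu^{\eps_x\delta_x}}[\obs^\pi_{xy}]
\le\frac1{\pi_y}.
\]
The same argument with $y$ in place of $x$ shows that
$E_{\mu^{\eps_y\delta_y}}[\obs^\pi_{yx}]$ converges to a limit in
$(0,1/\pi_x]$. This proves \eqref{eq:main}.
\end{proof}

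The proof of the comparison theorem is now complete. The rest of the note
concerns its extension to fixed $\epsilon$.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $f(h):=\psi_y/(\pi_x+\pi_y\psi_y)$. For $h\in\Omega$ and
$\xi\in[0,\infty)^V$, we have $h+\xi\in\Omega$. Apply the series
\eqref{eq:neumann} to $H_{UU}$, with the same large $c$ for $h$ and $h+\xi$.
It shows that no entry of $K$ increases when $h$ is replaced by $h+\xi$.
Since $\psi_y=(Kb)_y$ and $f$ is an increasing function of $\psi_y$, we get
$f(h+\xi)\le f(h)$, with equality if $\xi$ vanishes on $U$. Now
\eqref{eq:rep-G}, \eqref{eq:pointwise}, Lemma \ref{le:sum}, and
\eqref{eq:rep-O} give
\begin{align}
\label{eq:chain}
\epsilon E_{\mu^\eps}[G^\eps_{xy}]\le\int f\,d\nu^\eps\le\int f\,d\nu^0
=\int f\,d\nu^{\eps_x\delta_x}=E_{\mu^{\eps_x\delta_x}}[\obs^\pi_{xy}].
\end{align}
The middle integral does not involve $\epsilon$.
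\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ladder}]
Let $x=(n,v)$, $y=(m,w)$, and $z:=(m,v)$. As in \cite{DMR16}, we use
Theorem 2.1 and estimate (7.6) of \cite{DMR14}. They provide constants
$c_3,c_4,c_5>0$, depending only on $G_0$ and $\beta$, such that
\begin{align}
\label{eq:ladder-input}
E_{\mu^{\delta_x}}\big[e^{(t_z-t_x)/2}\big]\le c_3e^{-c_4|x-y|},\qquad
E_{\mu^{\delta_x}}\big[e^{(t_y-t_z)/2}\big]\le c_5 .
\end{align}
Take $\epsilon=1$ and $\pi=\eps$ in \eqref{eq:chain}. By Lemma \ref{le:sum},
$\int f\,d\nu^0=\int f\,d\nu^{\delta_x}$. Furthermore,
$\min\{\eps_x,\eps_y\}\,f\le\min\{1,\psi_y\}\le\psi_y^{1/4}$, and
$\psi_y=e^{t_y-t_x}$ under $\mu^{\delta_x}$. By the Cauchy--Schwarz inequality
and \eqref{eq:ladder-input},
\[
\min\{\eps_x,\eps_y\}\,E_{\mu^\eps}[G^\eps_{xy}]
\le E_{\mu^{\delta_x}}\big[e^{(t_y-t_x)/4}\big]
\le\sqrt{c_3c_5}\;e^{-c_4|x-y|/2}.
\]
This is the claimed bound.
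\end{proof}

\appendix
\section{Appendix: Additive structure of the pinning}

Pinning adds independent inverse Gaussian variables to the potential. This can
be read off from the known Laplace transform of $\nu^\eps$
\cite{STZ17,SZ19,LW20}; see \cite{LW20} for convolution properties of these
laws. The derivation of the Laplace transform by scaling follows \cite{DMR17}.

\begin{lemma}
\label{le:sum}
Let $h$ have the law $\nu^0$. For $i\in V$, let $\xi_i\ge0$ be the first time
at which a standard Brownian motion with drift $1$, started at $0$, hits
$\eps_i$. If $h$ and all $\xi_i$ are independent, then $h+\xi$ has the law
$\nu^\eps$.
\end{lemma}

\begin{proof}
Let $\lambda\in[0,\infty)^V$ and $\theta_i:=\sqrt{1+2\lambda_i}$. We allow
$\eps=0$. Consider the measure \eqref{eq:nu} for the weights
$\theta_i\theta_j\beta_{ij}$ and the vector $(\theta_i\eps_i)_{i\in V}$.
It has mass one by Lemma \ref{le:change} and \eqref{eq:limit}. Write its
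variable as $(\theta_i^2h_i)_{i\in V}$, so that its matrix is
$\diag(\theta)H\diag(\theta)$. Compared with $\nu^\eps(dh)$, the term
$\sk{\eps,H^{-1}\eps}$ is unchanged, $dh/\sqrt{\det H}$ is multiplied by
$\prod_i\theta_i$, and the exponent $\sk{\one,\eps}-\frac12\sk{\one,H\one}$
changes by
\[
\sum_{i\in V}\eps_i(\theta_i-1)
+\sum_{(i\sim j)\in E}\beta_{ij}(\theta_i\theta_j-1)-\sk{\lambda,h}.
\]
Consequently,
\begin{align}
\int e^{-\sk{\lambda,h}}\,\nu^\eps(dh)
=\prod_{(i\sim j)\in E}e^{-\beta_{ij}(\theta_i\theta_j-1)}
\prod_{i\in V}\theta_i^{-1}\prod_{i\in V}e^{-\eps_i(\theta_i-1)} .
\end{align}
The first two products form the Laplace transform of $\nu^0$. The last one is
the Laplace transform of $\xi$, by the classical formula
$E[e^{-\lambda_i\xi_i}]=e^{-\eps_i(\sqrt{1+2\lambda_i}-1)}$. Since Laplace
transforms determine laws on $[0,\infty)^V$, the lemma follows.
\end{proof}

\end{document}
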